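\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Warped product Einstein metrics are determined by the base]{Warped product Einstein metrics are determined by their base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C25, 53B20}

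\begin{abstract}
We show that the base of a warped product Einstein metric determines both the dimension of the fiber and the Einstein constant, unless the base is Einstein or is locally the product of a line and an Einstein manifold. Completeness is not needed. This removes the assumptions of equal dimension and equal Ricci curvature from the uniqueness theorem of He, Petersen and Wylie, and we list the complete bases for which they cannot be removed. The results come from a local structure theorem for metrics that satisfy two quasi-Einstein equations with different parameters. The structure theorem also covers gradient Ricci solitons and negative values of the dimension parameter, and we find exactly the pairs of finite dimension parameters for which it holds.
\end{abstract}

\maketitle

\section{Introduction}

A warped product Einstein metric is encoded by one function on its base, and that function solves an overdetermined equation. One therefore expects the base to remember a great deal about the total space. In this paper we show that, apart from two simple families, it remembers even the dimension and the Ricci curvature.

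All manifolds are connected. Given $(M^n,g)$, a complete manifold $(F^m,g_F)$ with $m\geq1$, and a function $w\geq 0$ on $M$ with $w^{-1}(0)=\partial M$, we write $M\times_wF$ for the warped product with metric $g+w^2g_F$. The fibers over $\partial M$ are collapsed to points and the resulting metric is required to be smooth. The warped product is \emph{trivial} if $w$ is constant. By \cite[9.106]{Besse}, it is Einstein with constant $\lambda$ precisely when
\begin{gather}
\Ric-\frac{m}{w}\Hess w=\lambda g, \label{eqn:WPE}\\
\Ric^F=\left(w\Delta w+(m-1)|\nabla w|^2+\lambda w^2\right)g_F. \label{eqn:fiber}
\end{gather}
Kim and Kim \cite{KK} showed that \eqref{eqn:WPE} makes the coefficient in \eqref{eqn:fiber} constant. The equations see only the dimension and the Einstein constant of $F$, so a uniqueness statement needs a convention for the fiber. We say that $M\times_wF$ has \emph{space form fibers} if $F$ is simply connected of constant curvature, or is a circle in the case where $m=1$ and $\partial M\neq\emptyset$.

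He, Petersen and Wylie \cite[Theorem 1.1]{HPWuniq} proved that if $M$ is complete and \emph{$\lambda$ and $m$ are prescribed}, then there is, up to isometry, at most one such Einstein metric with space form fibers. Our main result shows that $\lambda$ and $m$ need not be prescribed. Call $(M,g)$ \emph{exceptional} if its interior is Einstein or is locally isometric to the product of an interval and an Einstein manifold. Here, in every dimension, Einstein means that $\Ric$ is a constant multiple of $g$.

\begin{thm}\label{thm:Uniqueness}
Let $(M,g)$ be a Riemannian manifold which is not exceptional. Then all warped product Einstein metrics with base $(M,g)$ have the same dimension and the same Einstein constant. Any two of them with space form fibers are locally isometric, and they are isometric if $M$ is complete.
\end{thm}

Both kinds of exceptional manifold have to be excluded.

\begin{example}
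On hyperbolic space $H^n$ let $r$ be the distance to a point. For every $m$, the function $w=\cosh r$ solves \eqref{eqn:WPE} with $\lambda=-(n+m-1)$, while $w=1$ solves it with $\lambda=-(n-1)$. On $\Real\times N$, where $\Ric^N=\lambda g_N$ and $\lambda<0$, the function $w=\cosh(t\sqrt{-\lambda/m})$ solves \eqref{eqn:WPE} for every $m$.
\end{example}

If $m$ is prescribed, the only further ambiguity comes from Riemannian products.

\begin{cor}\label{cor:lambda}
Let $(M^n,g)$ be any Riemannian manifold with $n\geq2$, and fix $m$. Any two non-trivial warped product Einstein metrics over $M$ with $m$-dimensional space form fibers have the same Einstein constant and are locally isometric. They are isometric if $M$ is complete.
\end{cor}

For complete bases we can say exactly when uniqueness fails.

\begin{cor}\label{cor:complete}
Let $(M^n,g)$, $n\geq 2$, be complete and the base of a non-trivial warped product Einstein metric. Then, up to isometry, there is only one warped product Einstein metric over $M$ with space form fibers, unless $M$ is homothetic to one of the following spaces, where $N$ is complete without boundary.
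\begin{enumerate}
\item The hemisphere or hyperbolic space.
\item $(\Real\times N,\,dt^2+e^{2t}g_N)$ with $\Ric^N=0$, or $([0,\infty)\times N,\,dt^2+\cosh^2(t)g_N)$ with $\Ric^N=-(n-2)g_N$.
\item The product $[0,\infty)\times N$, where $N$ is Einstein with $\Ric^N\leq0$.
\item The product $\Real\times N$, where $N$ is Einstein with $\Ric^N<0$, or its quotient by $(t,x)\mapsto(-t,\iota(x))$ for a fixed point free isometric involution $\iota$ of $N$.
\end{enumerate}
Over each of these spaces there is, for every $m\geq1$, exactly one non-trivial warped product Einstein metric with $m$-dimensional space form fibers.
\end{cor}

These statements follow from Theorem \ref{thm:Structure}, a local structure theorem for metrics that solve \eqref{eqn:WPE} for two different pairs $(\lambda,m)$. In that theorem $m$ may be any non-zero real number outside an explicit set of negative values, and Theorem \ref{thm:Existence} shows that the excluded values really are different. The value $m=\infty$, which gives the gradient Ricci soliton equation, is allowed as well. We obtain the following consequence.

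\begin{cor}\label{cor:soliton}
A gradient Ricci soliton which is also the base of a warped product Einstein metric, for instance a static metric, is exceptional.
\end{cor}

The uniqueness theorem of \cite{HPWuniq} rests on the study in \cite{HPWrigidity} of the linear equation $\Hess w=wq$ for a fixed tensor $q$. Theorem C of \cite{HPWrigidity} relaxes the Einstein condition, but still compares warped products of equal dimension whose Ricci tensors agree along the base. The tensor $q$ is also fixed in the work of Petersen and Wylie \cite{PW} on homogeneous spaces. See \cite{GO} for related results on static decompositions, \cite{JW} for conformally related solutions, and \cite{BGGV} for an affine analogue on homogeneous surfaces in which the dimension parameter varies. The closest result with different parameters that we know of concerns the case where one of the two warping functions is constant, so that the base is assumed to be Einstein. This is \cite[Proposition 4.2]{CSW} and, with boundary, \cite[Proposition 3.1]{HPWclass}.

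When the parameters differ, the two warping functions solve different linear equations, and the Killing field $w_1\nabla w_2-w_2\nabla w_1$ that drives \cite{HPWrigidity,HPWuniq} is lost. We use instead the difference of the integrability conditions of the two equations, which contains no derivatives of the curvature. It leads to a closed and overdetermined system for the inner products of the gradients and a few components of the Ricci tensor. The few solutions of this system violate the Cauchy--Schwarz inequality unless one of the dimension parameters is negative.

Section 2 states the structure theorem and derives the results above from it. Sections 3 and 4 contain its proof, divided according to whether the two gradients are linearly dependent. Section 5 gives the examples with negative $m$. In the appendix we adapt the argument of \cite{HPWrigidity,HPWuniq} for fixed $\lambda$ and $m$ to bases that need not be complete.

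\section{Rigidity of metrics with more than one pair of parameters}

\begin{definition}
Let $\lambda\in\Real$, let $m$ be a non-zero real number or $\infty$, and set $\ep=1/m$. A \emph{$(\lambda,m)$-potential} on $(M,g)$ is a smooth function $f$ such that
\[
\Ric+\Hess f-\ep\, df\otimes df=\lambda g .
\]
\end{definition}

For finite $m$ this says that $w=e^{-f/m}$ solves \eqref{eqn:WPE}. For $m=\infty$ it says that $(M,g,f)$ is a gradient Ricci soliton. We set
\[
I_2=\emptyset,\qquad I_3=\{-1\},\qquad I_n=[2-n,0)\quad\text{for } n\geq4 .
\]

\begin{thm}\label{thm:Structure}
Let $(M^n,g)$, $n\geq2$, be a Riemannian manifold without boundary, not necessarily complete, which has a $(\lambda_1,m_1)$-potential and a $(\lambda_2,m_2)$-potential.
\begin{enumerate}
\item Suppose $m_1=m_2=m$ and $\lambda_1\neq\lambda_2$. If $m\neq2-n$ and $(n,m)\neq(2,-2)$, then $M$ is Einstein.
\item Suppose $m_1\neq m_2$. If $m_1,m_2\notin I_n$, then either $M$ is Einstein, or $\lambda_1=\lambda_2\neq0$ and $M$ is locally the product of an interval and an Einstein manifold with constant $\lambda_1$.
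\end{enumerate}
\end{thm}

There is no restriction when $m_1,m_2\in(0,\infty]$. Among finite values of $m_1$ and $m_2$ the theorem covers every pair that it can.

\begin{thm}\label{thm:Existence}
Let $n\geq2$.
\begin{enumerate}
\item If $m=2-n\neq0$ or $(n,m)=(2,-2)$, there is an $n$-manifold which is not Einstein and has a $(\lambda_1,m)$-potential and a $(\lambda_2,m)$-potential for some $\lambda_1\neq\lambda_2$.
\item If $m_1\neq m_2$ are finite and one of them lies in $I_n$, there is an $n$-manifold which is not exceptional and has a $(\lambda_1,m_1)$-potential and a $(\lambda_2,m_2)$-potential for some $\lambda_1,\lambda_2$.
\end{enumerate}
\end{thm}

\begin{rem}
We do not decide which $m_1\in I_n$ can be paired with $m_2=\infty$, and we do not classify the metrics that occur for the excluded negative values. Neither question affects warped products.
\end{rem}

The results of the introduction are obtained as follows.

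\begin{proof}[Proof of Theorem \ref{thm:Uniqueness} and Corollary \ref{cor:soliton}]
One-dimensional manifolds are exceptional, so let $n\geq2$. A warped product Einstein metric gives the $(\lambda,m)$-potential $-m\log w$ on the interior of $M$. By Theorem \ref{thm:Structure}, a manifold which is not exceptional has potentials for at most one pair $(\lambda,m)$ with $m\in(0,\infty]$. This proves Corollary \ref{cor:soliton} and the first assertion of the theorem. The second assertion now follows from Proposition \ref{prop:fixed}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lambda}]
By Proposition \ref{prop:fixed} we only need to show that the Einstein constants agree. If they do not, Theorem \ref{thm:Structure}(1) gives $\Ric=\rho g$ for a constant $\rho$. A solution of \eqref{eqn:WPE} then has $\Hess w=-kwg$ with $k=(\lambda-\rho)/m$, and taking the divergence gives $\rho\nabla w=(n-1)k\nabla w$. For non-constant $w$ it follows that $\lambda=\frac{n+m-1}{n-1}\rho$. So the constants agree after all.
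\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complete}]
If uniqueness fails then, by Proposition \ref{prop:fixed}, there are warping functions $w_1,w_2$ with $(\lambda_1,m_1)\neq(\lambda_2,m_2)$. By \cite[Proposition 3.1]{HPWclass}, a complete Einstein manifold of dimension at least two which is the base of a non-trivial warped product Einstein metric is homothetic to a space in (1) or (2), or to $[0,\infty)\times N$ with $N$ Ricci flat. So assume that $M$ is not Einstein. Theorem \ref{thm:Structure} gives $m_1\neq m_2$, $\lambda_1=\lambda_2=\lambda\neq0$, and locally $g=dt^2+g_N$ with $\Ric^N=\lambda g_N$. Equation \eqref{eqn:WPE} becomes
\[
\Hess w_i=-\frac{\lambda}{m_i}w_i\,dt^2 .
\]
Thus $\partial_tw_i$ is constant along $N$. Hence so is $\partial_t^2w_i=-(\lambda/m_i)w_i$, and $w_i=w_i(t)$.

If $\partial M=\emptyset$, the universal cover is $\Real\times\widetilde N$ by the de Rham theorem. Positivity of $w_1$ forces $\lambda<0$, and after a translation $w_1$ is a multiple of $e^{\pm kt}$ or of $\cosh(kt)$, where $k=\sqrt{-\lambda/m_1}$. Deck transformations preserve the splitting and $w_1$, so they send $t$ to $\pm t$. This gives (4).

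If $\partial M\neq\emptyset$, the boundary is a regular level set of $w_i$, since a non-zero solution of \eqref{eqn:WPE} cannot vanish together with its gradient. The normal geodesics therefore run in the $t$-direction. If $\lambda>0$, they would first return to $\partial M$ at time $\pi\sqrt{m_i/\lambda}$ for both $i$, which is impossible. So $\lambda<0$, and $w_1$ is a multiple of $\sinh(kt)$ along them. The normal exponential map of a boundary component $N$ is then a local isometry $[0,\infty)\times N\to M$, and a covering by completeness. It is injective, because $w_1$ determines $t$ and the normal geodesics are integral curves of $\nabla w_1/|\nabla w_1|$. This gives (3).

Conversely, for every $m$ we can take $w=\cos r$ or $\cosh r$ in (1), $w=e^t$ or $\sinh t$ in (2), $w=t$ or $\sinh(t\sqrt{-\lambda/m})$ in (3), and $w=\cosh(t\sqrt{-\lambda/m})$ in (4). In (3) and (4), $\lambda$ is the Einstein constant of $N$. These are the only non-trivial examples up to isometry, by Corollary \ref{cor:lambda}.
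\end{proof}

\section{Linearly dependent gradients}

We write $Q$ for the Ricci operator, identify a number with the corresponding multiple of the identity, and let $X\otimes Y$ denote the operator $Z\mapsto\ip{Y}{Z}X$. Our curvature convention is $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$. The gradient $X$ of a $(\lambda,m)$-potential satisfies
\begin{equation}\label{eqn:nablaX}
\nabla X=\lambda-Q+\ep\, X\otimes X .
\end{equation}
The first two identities in the next lemma are well known; compare \cite{KK,CSW,HPWclass}.

\begin{lem}
The gradient $X$ of a $(\lambda,m)$-potential satisfies
\begin{align}
R(Y,Z)X&=(\nabla_ZQ)Y-(\nabla_YQ)Z \notag\\
&\qquad+\ep\ip{X}{Z}(\lambda-Q)Y-\ep\ip{X}{Y}(\lambda-Q)Z, \label{eqn:RX}\\
\tfrac12\nabla\scal&=(1-\ep)QX+\ep\left(\scal-(n-1)\lambda\right)X. \label{eqn:dscal}
\end{align}
If moreover $QX=\theta X$ for a constant $\theta$, then
\begin{equation}\label{eqn:eigen}
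\tr\big((Q-\theta)(Q-\lambda)\big)=\tfrac12\ip{X}{\nabla\scal}.
\end{equation}
\end{lem}

\begin{proof}
Differentiating \eqref{eqn:nablaX} and skew-symmetrizing gives \eqref{eqn:RX}. Its trace in $Y$, together with $\dv Q=\frac12\nabla\scal$, gives \eqref{eqn:dscal}. For \eqref{eqn:eigen}, expand $\dv((Q-\theta)X)=0$ using \eqref{eqn:nablaX}.
\end{proof}

In this section and the next, $n\geq2$, $f_i$ is a $(\lambda_i,m_i)$-potential, $X_i=\nabla f_i$, $\ep_i=1/m_i$, and $(\lambda_1,m_1)\neq(\lambda_2,m_2)$. Subtracting the two copies of \eqref{eqn:RX} eliminates $\nabla Q$ and leaves
\begin{equation}\label{eqn:Rdiff}
R(Y,Z)(X_1-X_2)=\ip{L}{Z}Y-\ip{L}{Y}Z-\ip{T}{Z}QY+\ip{T}{Y}QZ,
\end{equation}
where
\[
T=\ep_1X_1-\ep_2X_2,\qquad L=\ep_1\lambda_1X_1-\ep_2\lambda_2X_2 .
\]
When $m_1=m_2$ this quickly makes the gradients dependent.

\begin{prop}\label{prop:equalm}
Suppose $m_1=m_2=m\neq2-n$. If $m$ is finite, then $X_1\wedge X_2=0$. If $m=\infty$, then $M$ is Ricci flat.
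\end{prop}

\begin{proof}
Let $U=X_1-X_2$, so that $T=\ep U$. Pairing \eqref{eqn:Rdiff} with $U$, and tracing it in $Y$, we obtain
\[
U\wedge(L+\ep QU)=0,\qquad (1-\ep)QU=(n-1)L-\ep\,\scal\, U .
\]
Together these give $(1+(n-2)\ep)\,U\wedge L=0$. Since $U\wedge L=\ep(\lambda_1-\lambda_2)X_1\wedge X_2$, the first claim follows.

If $\ep=0$, then $QU=0$ and $\nabla U=\lambda_1-\lambda_2$. By \eqref{eqn:dscal}, $\ip{U}{\nabla\scal}=2\ip{QU}{X_1}=0$, and so $0=\dv(QU)=(\lambda_1-\lambda_2)\,\scal$. Thus $\scal=0$. Now \eqref{eqn:dscal} gives $QX_1=0$, and \eqref{eqn:eigen} gives $|Q|^2=0$.
\end{proof}

Call a non-empty open set \emph{standard} if it is Einstein, or if $\lambda_1=\lambda_2$ and it is the product of an interval and an Einstein manifold with constant $\lambda_1$.

\begin{prop}\label{prop:dependent}
Suppose $X_1\wedge X_2=0$ on $M$, and exclude the case $n=2$, $m_1=m_2=-2$. Then $M$ contains a standard open set.
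\end{prop}

\begin{proof}
Let $\phi=f_1-f_2$ and $\ell=\lambda_1-\lambda_2$, so that
\begin{equation}\label{eqn:Hessphi}
\Hess\phi=\ell g+\ep_1df_1^2-\ep_2df_2^2 .
\end{equation}
If $\phi$ is constant, then $\ell g+(\ep_1-\ep_2)df_1^2=0$. As $n\geq2$, this forces $\ell=0$. Then $\ep_1\neq\ep_2$, so $df_1=0$ and $M$ is Einstein.

Otherwise we work near a point where $d\phi\neq0$. Both $df_i$ are multiples of $d\phi$, so \eqref{eqn:Hessphi} shows that $|\nabla\phi|$ is a function of $\phi$. Hence $\phi$, $f_1$ and $f_2$ are functions of a local distance function $r$, and
\[
\Hess r=H(g-dr^2),\qquad H=\ell/\phi',
\]
where a prime denotes $d/dr$. As in Brinkmann's classical argument \cite{Brinkmann}, it follows that $g=dr^2+\psi(r)^2g_N$ with $\psi'/\psi=H$. By \eqref{eqn:nablaX}, $Q$ acts on $TN$ as multiplication by
\[
q=\lambda_i-Hf_i' .
\]
If $\ell=0$, then $H=0$ and we have found a standard open set.

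Assume $\ell\neq0$, so that $H\neq0$. The radial sectional curvature is $K=-H'-H^2$, and $Q\partial_r=(n-1)K\partial_r$. Put
\[
h=H^2,\qquad G=q-(n-1)K,\qquad y_i=\lambda_i-q=Hf_i' .
\]
The radial part of \eqref{eqn:nablaX} is $f_i''=\lambda_i-(n-1)K+\ep_i(f_i')^2$. Differentiating $y_i=Hf_i'$ therefore gives
\[
-Hq'=hG+\ep_iy_i^2-Ky_i,\qquad i=1,2 .
\]
Since $y_1-y_2=\ell$, these two equations amount to
\begin{equation}\label{eqn:KPi}
K=\frac{\ep_1y_1^2-\ep_2y_2^2}{\ell},\qquad -Hq'=hG+\Pi,\qquad\text{where}\quad \Pi=\frac{y_1y_2(\ep_2y_2-\ep_1y_1)}{\ell}.
\end{equation}
In particular $K$, $G$ and $\Pi$ are polynomials in $q$ with constant coefficients. Finally, the contracted Bianchi identity reads
\begin{equation}\label{eqn:Bianchi}
K'-q'=2HG .
\end{equation}

If $q$ is constant, then so is $K$, and \eqref{eqn:Bianchi} gives $G=0$. The metric is then Einstein. It remains to rule out an interval on which $q'\neq0$. On such an interval we use $q$ as the variable and denote $d/dq$ by a dot. Combining \eqref{eqn:Bianchi}, in the form $(1-\dot K)q'=-2HG$, first with \eqref{eqn:KPi} and then with $h'=-2H(K+h)$, we get
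\begin{equation}\label{eqn:two}
(1+\dot K)\,hG=(1-\dot K)\,\Pi,\qquad G\dot h=(1-\dot K)(K+h).
\end{equation}

Suppose $\ep_1\neq\ep_2$. Then $K$ and $G$ have degree two and $\Pi$ has degree three. By the first equation, $h$ is a rational function of $q$ which is $O(q)$ as $q\to\infty$. The second equation is then an identity of rational functions whose left side is $O(q^2)$ and whose right side grows like $q^3$. This is impossible.

Suppose $\ep_1=\ep_2=\ep$. Then
\[
K=\ep(\lambda_1+\lambda_2-2q),\qquad \Pi=-\ep y_1y_2,\qquad \dot\Pi=K,\qquad \dot G=1+2(n-1)\ep,
\]
and the first equation in \eqref{eqn:two} is
\begin{equation}\label{eqn:equal}
(1-2\ep)hG=(1+2\ep)\Pi .
\end{equation}
If $\ep=0$ or $\ep=-\frac12$, this gives $G\equiv0$. Hence $\dot G=0$, which happens only in the excluded case $n=2$, $\ep=-\frac12$. For other values of $\ep$, differentiate \eqref{eqn:equal} and use the second equation in \eqref{eqn:two} to find
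\[
(1-2\ep)(1+n\ep)h=\ep(1+2\ep)K .
\]
Eliminating $h$ yields the polynomial identity $(1+n\ep)\Pi=\ep KG$. At $q=\frac12(\lambda_1+\lambda_2)$ we have $K=0$ and $\Pi\neq0$, so $\ep=-1/n$. The identity then gives $G\equiv0$, and $\dot G=0$ again leads to $n=2$, $\ep=-\frac12$, a contradiction.
\end{proof}

\section{Linearly independent gradients}

The goal of this section is the following proposition, after which we complete the proof of Theorem \ref{thm:Structure}.

\begin{prop}\label{prop:independent}
Suppose that $m_1\neq m_2$, that $X_1$ and $X_2$ are everywhere linearly independent, and that no non-empty open subset of $M$ is Einstein. Then $m_1\in I_n$ or $m_2\in I_n$.
\end{prop}

Throughout the proof we shrink $M$ whenever it is convenient. Put $s=\ep_1+\ep_2$ and $p=\ep_1\ep_2$. Since $\ep_1\neq\ep_2$, we can define functions $u,v$ and constants $b,c$ by
\[
f_1=v-\ep_2u,\qquad f_2=v-\ep_1u,\qquad \lambda_1=b-\ep_2c,\qquad\lambda_2=b-\ep_1c .
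\]
These definitions are symmetric in the indices $1$ and $2$. Let
\[
U=\nabla u,\qquad V=\nabla v,\qquad P=Q-b,\qquad\rho=\tr P,\qquad \alpha=b+(n-1)pc .
\]
The two equations \eqref{eqn:nablaX} are equivalent to
\begin{equation}\label{eqn:UV}
\begin{aligned}
\nabla U&=c+V\otimes V-p\,U\otimes U,\\
\nabla V&=-P+s\,V\otimes V-p\,(U\otimes V+V\otimes U).
\end{aligned}
\end{equation}
Equations \eqref{eqn:dscal} and \eqref{eqn:Rdiff} become
\begin{align}
\tfrac12\nabla\rho&=(1-\ep_i)PX_i+(\alpha+\ep_i\rho)X_i,\qquad i=1,2,\label{eqn:drho}\\
R(Y,Z)U&=\ip{V}{Y}PZ-\ip{V}{Z}PY-pc\big(\ip{U}{Z}Y-\ip{U}{Y}Z\big).\label{eqn:RU}
\end{align}
Pairing \eqref{eqn:RU} with $U$ gives $V\wedge PU=0$. Tracing it in $Y$ gives $QU=PV-\rho V-(n-1)pc\,U$. So there is a function $\tau$ such that
\begin{equation}\label{eqn:P}
PU=\tau V,\qquad PV=\alpha U+\sigma V,\qquad\text{where }\sigma=\rho+\tau .
\end{equation}
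Thus $P$ preserves the plane field $\mathcal H=\mathrm{span}\{U,V\}$. Its restriction $S$ to $\mathcal H^\perp$ has
\begin{equation}\label{eqn:CS}
\tr S=-\tau,\qquad\text{and hence}\qquad \tau^2\leq(n-2)|S|^2,\quad\text{with equality if }n\leq3 .
\end{equation}

Next set
\[
A=|U|^2,\qquad B=\ip{U}{V},\qquad C=|V|^2,\qquad \Theta=\tau+c+C-sB+pA .
\]
From \eqref{eqn:UV} and \eqref{eqn:P} we compute $[U,V]=-\Theta V$ and
\begin{equation}\label{eqn:ABC}
\begin{aligned}
dA&=2(c-pA)\,du+2B\,dv,\\
dB&=-2pB\,du+(c-\tau+sB-pA+C)\,dv,\\
dC&=-2(\alpha+pC)\,du+2(sC-pB-\sigma)\,dv .
\end{aligned}
\end{equation}
So $A$, $B$, $C$ are locally functions of $(u,v)$. The coefficients of $dv$ then show that the same holds for $\tau$ and $\sigma$. On functions of $(u,v)$ we use the operator $D=\partial_u+2p$.

\begin{lem}\label{lem:constraints}
We have
\begin{gather}
DA=2c,\quad DB=0,\quad DC=-2\alpha,\quad D\tau=-2\alpha,\quad D\sigma=-2s\alpha,\label{eqn:D}\\
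\alpha\Theta=0,\qquad A\tau_u+B\tau_v=-\Theta\tau .\label{eqn:constraints}
\end{gather}
\end{lem}

\begin{proof}
The first three formulas in \eqref{eqn:D} are contained in \eqref{eqn:ABC}. As $D$ commutes with $\partial_v$, they imply $DB_v=DC_v=0$, and this gives the other two.

The symmetry of $P$ means that
\begin{equation}\label{eqn:sym}
\tau C=\alpha A+\sigma B .
\end{equation}
Applying $\partial_u+4p$ and using \eqref{eqn:D}, we get $-2\alpha(C+\tau)=2\alpha(c+pA-sB)$, that is, $\alpha\Theta=0$.

The last identity is trivial for $n=2$, where $\tau=0$. For $n\geq3$, note that $\mathcal H$ is integrable, and choose coordinates $(u,v,x^1,\dots,x^{n-2})$ with the $x^j$ constant on its leaves. The fields $\partial_j=\partial/\partial x^j$ span $\mathcal H^\perp$, and they commute with $U=A\partial_u+B\partial_v$ and $V=B\partial_u+C\partial_v$. Therefore the function $\chi=\frac12\log\det\big(\ip{\partial_j}{\partial_k}\big)$ satisfies
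\[
U\chi=\tr\left(\nabla U|_{\mathcal H^\perp}\right)=(n-2)c,\qquad V\chi=\tr\left(\nabla V|_{\mathcal H^\perp}\right)=\tau .
\]
It follows that $U\tau=[U,V]\chi=-\Theta\tau$.
\end{proof}

Since $\alpha$ is a constant, there are two cases. In both we use the fact that, for $n\geq 3$, the inequality $1+(n-2)\ep_i\leq0$ is equivalent to $m_i\in[2-n,0)$, with equality exactly when $m_i=2-n$.

\begin{lem}\label{lem:alphanonzero}
Proposition \ref{prop:independent} holds when $\alpha\neq0$.
\end{lem}

\begin{proof}
Here $\Theta=0$. By \eqref{eqn:D}, $0=D\Theta=4(pc-\alpha)$, so $\alpha=pc$ and $c\neq0$. Using $\Theta=0$ in \eqref{eqn:ABC} gives $B_v=2(c+C)$. Differentiating $\tau=-c-C+sB-pA$ then gives
\[
\tau_u=-2p(\tau+c),\qquad\tau_v=2(\sigma+sc).
\]
We insert this in \eqref{eqn:constraints}, and simplify with \eqref{eqn:sym} and $\Theta=0$:
\begin{align*}
0&=-pA(\tau+c)+B(\sigma+sc)\\
&=(\tau+c)(C-pA)-c(C-sB+pA)=(\tau+c)(C-pA+c).
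\end{align*}
Since $D(C-pA+c)=-2pc\neq0$, the second factor does not vanish on any open set. Hence $\tau=-c$, and $\tau_v=0$ gives $\sigma=-sc$.

The scalar curvature is therefore constant, and \eqref{eqn:P} says that $QX_1=\lambda_2X_1$ and $QX_2=\lambda_1X_2$. So $(Q-\lambda_1)(Q-\lambda_2)$ vanishes on $\mathcal H$, and \eqref{eqn:eigen} gives
\[
0=\tr\big((S+\ep_1c)(S+\ep_2c)\big)=|S|^2+sc^2+(n-2)pc^2 .
\]
As $\tau=-c\neq0$, we conclude from \eqref{eqn:CS} that $n\geq3$ and
\[
\big(1+(n-2)\ep_1\big)\big(1+(n-2)\ep_2\big)\leq0,
\]
with equality if $n=3$. Thus $m_1$ or $m_2$ lies in $I_n$.
\end{proof}

\begin{lem}\label{lem:alphazero}
Proposition \ref{prop:independent} holds when $\alpha=0$.
\end{lem}

\begin{proof}
The symmetric operator $P|_{\mathcal H}$ now takes values in $\Real V$. So it equals $\kappa\,V\otimes V$ for a function $\kappa$, and
\[
\tau=\kappa B,\qquad\sigma=\kappa C,\qquad\rho=\kappa(C-B).
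\]
If $\kappa$ vanished on an open set, then there we would have $\rho=0$ and $QX_1=bX_1$. Equation \eqref{eqn:eigen} would give $|P|^2=0$, and the set would be Einstein. So we may assume that $\kappa$ has no zeros.

Denote $\partial_v$ by a prime and put
\[
\Psi=\Theta-2pA=\tau+c+C-sB-pA .
\]
Equations \eqref{eqn:ABC}, \eqref{eqn:drho} and Lemma \ref{lem:constraints} give
\begin{equation}\label{eqn:ODE1}
\begin{gathered}
A'=2B,\qquad B'=\Psi+2(s-\kappa)B,\qquad C'=2(s-\kappa)C-2pB,\\
\rho'=2\big(\sigma-(s-p)\tau\big),\qquad B\tau'=-\Psi\tau .
\end{gathered}
\end{equation}
Suppose $B$ vanishes on an open set. There $\tau=\Psi=0$, so $C=pA-c$ and $C'=0$, which gives $\kappa=s$. Then $\rho=sC$ has $\rho'=0$, contradicting $\rho'=2\kappa C\neq0$. So we may assume that $B$, and hence $\tau$, has no zeros.

In terms of $y=C/B$ and $z=\Psi/B$, the system \eqref{eqn:ODE1} implies $\tau'=-z\tau$ and
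\begin{equation}\label{eqn:ODE2}
\begin{aligned}
y'&=-2p-yz,\\
\kappa'&=2\kappa(\kappa-s-z),\\
z'&=(\kappa-s)(z-2y+2s)-(z^2+2sz+4p).
\end{aligned}
\end{equation}
Comparing the derivative of $\rho=\tau(y-1)$ with $\rho'=2\tau(y-s+p)$ gives the constraint
\begin{equation}\label{eqn:yz}
(2y-1)(z+1)=-\beta,\qquad\text{where }\beta=(1-2\ep_1)(1-2\ep_2)=1-2s+4p .
\end{equation}

We claim that $y$ takes only the values $\ep_1$ and $\ep_2$. If not, consider an open set on which $y\neq\ep_1,\ep_2$. By \eqref{eqn:yz}, $y\neq\frac12$ on this set. Define
\[
\xi=\frac1{2y-1},\qquad\omega=4\xi^2(y-\ep_1)(y-\ep_2)=1+2(1-s)\xi+\beta\xi^2\neq0 .
\]
Then $z=-1-\beta\xi$, and substitution gives
\[
\xi'=-\xi\omega,\qquad z-2y+2s=-\frac{\omega}{\xi},\qquad z^2+2sz+4p=\beta\omega .
\]
The equation for $z'$ in \eqref{eqn:ODE2} becomes $\beta\xi\omega=-(\kappa-s)\omega/\xi-\beta\omega$, so that
\[
\kappa=s-\beta\xi-\beta\xi^2 .
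\]
The equation for $\kappa'$ then becomes
\[
\beta\xi(1+2\xi)\big(1+2(1-s)\xi+\beta\xi^2\big)=2(s-\beta\xi-\beta\xi^2)(1-\beta\xi^2).
\]
Since $\xi'\neq0$, this is an identity of polynomials in $\xi$. The constant terms give $s=0$ and the linear terms give $\beta=0$. But then $\kappa=0$, a contradiction. This proves the claim.

By continuity and symmetry we may assume that $y\equiv\ep_1$. Then $\ep_1\neq0$ because $C>0$, and $y'=0$ gives $z=-2\ep_2$. In other words,
\[
C=\ep_1B,\qquad\sigma=\ep_1\tau,\qquad\tau=pA-\ep_2B-c .
\]
The first equation says that $\ip{V}{X_2}=0$. Hence $PX_2=0$ and $|X_2|^2=\ep_1(\ep_1A-B)$, and \eqref{eqn:drho} gives $\frac12\nabla\rho=\ep_2\rho X_2$. Applying \eqref{eqn:eigen} to $X_2$ with $\theta=b$, we find
\[
|P|^2=\rho\left(\ep_2|X_2|^2-\ep_1c\right)=\ep_1\rho\,(pA-\ep_2B-c)=\ep_1\tau\rho=\sigma^2-\ep_1\tau^2 .
\]
On the other hand $|P|^2=\sigma^2+|S|^2$, so $|S|^2=-\ep_1\tau^2$. As $\tau\neq0$, it follows from \eqref{eqn:CS} that $n\geq3$ and $1+(n-2)\ep_1\leq0$, with equality if $n=3$. Thus $m_1\in I_n$.
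\end{proof}

This proves Proposition \ref{prop:independent}.

\begin{proof}[Proof of Theorem \ref{thm:Structure}]
Every non-empty open subset of $M$ contains a standard open set. In case (1) this follows from Propositions \ref{prop:equalm} and \ref{prop:dependent}. In case (2) it follows from Proposition \ref{prop:dependent} if the gradients are dependent throughout the subset, and from Proposition \ref{prop:independent} otherwise.

On a standard set $\nabla Q=0$. By continuity $Q$ is parallel on $M$, so its eigenvalues and their multiplicities are constant. If some standard set is Einstein, as is always true in case (1), then $M$ is Einstein. Otherwise $\lambda_1=\lambda_2\neq0$, and $Q$ has the simple eigenvalue $0$ and the eigenvalue $\lambda_1$ with multiplicity $n-1$. The kernel of $Q$ is then a parallel line field, and the local de Rham theorem gives the splitting.
\end{proof}

\section{Examples with negative $m$}

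In this section we prove Theorem \ref{thm:Existence}. Since all the $m_i$ are finite, we exhibit positive solutions $w_i$ of \eqref{eqn:WPE}. The first two examples have $m_1=m_2$.

\begin{example}\label{ex:cylinder}
Let $n\geq3$ and $m=2-n$, and let $M$ be the product of a line and an open unit hemisphere of dimension $n-1$. Then $w_1=e^t$ solves \eqref{eqn:WPE} with $\lambda_1=n-2$. The height function of the hemisphere solves it with $\lambda_2=0$.
\end{example}

\begin{example}\label{ex:surface}
Let $n=2$ and $m=-2$, and take
\[
g=\frac{dx^2}{x^3-3x}+(x^3-3x)\,d\theta^2,\qquad x>\sqrt3 .
\]
The Gauss curvature is $-3x$ and $\Hess x=\frac32(x^2-1)g$. So $w=x\pm1$ solves \eqref{eqn:WPE} with $\lambda=\mp3$.
\end{example}

The next example deals with the endpoint of $I_n$.

\begin{example}\label{ex:cone}
Let $n\geq3$ and $m_1=2-n\neq m_2$. Let $N^{n-1}$ be a small ball in the space of constant curvature $k=1+m_2/(n-2)$, and let $v>0$ be a function on $N$ with $\Hess^N v=-kv\,g_N$. On the cone $g=dr^2+r^2g_N$ we have
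\[
\Ric=m_2\,g_N,\qquad\Hess r=r\,g_N,\qquad\Hess(rv)=(1-k)rv\,g_N .
\]
So $w_1=rv$ and $w_2=r$ are solutions with $\lambda_1=\lambda_2=0$. The scalar curvature is not constant, so the cone is not exceptional.
\end{example}

For the interior of $I_n$, $n\geq4$, we use metrics
\[
g=g_0+\sum_{j=1}^{n-2}e^{2\varphi_j}dz_j^2,
\]
where $g_0$ is the flat metric on a plane domain and the $\varphi_j$ are harmonic functions on that domain. Let $e_j=e^{-\varphi_j}\partial_{z_j}$, and let $w$ be a function on the plane domain. The tensors $\Ric$ and $\Hess w$ are block diagonal with respect to the plane and the lines $\Real e_j$, and
\begin{gather*}
\Ric|_{\Real^2}=-\sum_j\left(\Hess^{g_0}\varphi_j+d\varphi_j^2\right),\qquad
\Ric(e_j,e_j)=-\sum_l\ip{\nabla\varphi_j}{\nabla\varphi_l},\\
\Hess w|_{\Real^2}=\Hess^{g_0}w,\qquad \Hess w(e_j,e_j)=\ip{\nabla\varphi_j}{\nabla w}.
\end{gather*}
Since $n-2\geq2$, for every $\Sigma\in(0,n-2)$ there are real numbers $a_1,\dots,a_{n-2}$ with
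\begin{equation}\label{eqn:Sigma}
\sum a_j=\sum a_j^2=\Sigma .
\end{equation}
The first family below consists of solvable Lie groups, in the spirit of the homogeneous examples in \cite{PW}. The second is modeled on the Kasner metrics.

\begin{example}\label{ex:solvable}
Let $m_1=-k$ with $0<k<n-2$, and let $m_2=m>0$. Choose the $a_j$ as in \eqref{eqn:Sigma} with $\Sigma=k(m+n-2)/(m+k)$. On the plane $g_0=dx^2+dy^2$ set
\[
\varphi_j=\frac{a_jx}{\sqrt k}+\frac{(1-a_j)y}{\sqrt m},\qquad \lambda_1=-\frac{n-2-k}{m+k},\qquad\lambda_2=\lambda_1-1 .
\]
The Ricci tensor is diagonal, with eigenvalues $\lambda_2$, $\lambda_1$ and $\lambda_1-a_j$ on $\partial_x$, $\partial_y$ and $e_j$ respectively. It follows that $w_1=e^{x/\sqrt k}$ and $w_2=e^{y/\sqrt m}$ solve \eqref{eqn:WPE} for $(\lambda_1,m_1)$ and $(\lambda_2,m_2)$. The metric is complete and homogeneous. It has two distinct non-zero Ricci eigenvalues, so it is not exceptional.
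\end{example}

\begin{example}\label{ex:Kasner}
Let $m_1=-k$ with $0<k<n-2$, and let $m_2<m_1$. Write $m_2=m_1(1+\gamma^2)$ and choose the $a_j$ as in \eqref{eqn:Sigma} with $\Sigma=k$. On a sector $g_0=dr^2+r^2d\theta^2$ set $\varphi_j=a_j(\log r+\gamma\theta)$. Then
\[
\Ric|_{\Real^2}=m_2\,d\theta^2,\qquad\Ric(e_j,e_j)=\frac{m_2a_j}{r^2}.
\]
So $w_1=re^{\gamma\theta}$ and $w_2=r$ are solutions with $\lambda_1=\lambda_2=0$. The scalar curvature $m_2(1+k)/r^2$ is not constant, so the metric is not exceptional.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:Existence}]
Part (1) is given by Examples \ref{ex:cylinder} and \ref{ex:surface}. In part (2), Example \ref{ex:cone} applies if one of the $m_i$ equals $2-n$. Otherwise $n\geq4$, and we choose the labels so that $m_1\in(2-n,0)$, with $m_1>m_2$ if both lie in this interval. Then either $m_2>0$ or $m_2<m_1$, and Example \ref{ex:solvable} or Example \ref{ex:Kasner} applies.
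\end{proof}

\appendix

\section{Uniqueness for fixed $\lambda$ and $m$}

For complete $M$ the following proposition is \cite[Theorem 1.1]{HPWuniq}. The Killing field and the regrouping of the warped product in the proof come from \cite{HPWrigidity,HPWuniq}. We include the argument in order to cover incomplete bases.

\begin{prop}\label{prop:fixed}
Let $E_i=M\times_{w_i}F_i^m$, $i=1,2$, be Einstein with the same constant $\lambda$ and with space form fibers. Then $E_1$ and $E_2$ are locally isometric, and they are isometric if $M$ is complete.
\end{prop}

\begin{proof}
Both functions solve $\Hess w=\frac wm(\Ric-\lambda g)$. Along geodesics this is a linear second order equation, so a solution is determined by its value and gradient at one point.

If $w_1$ and $w_2$ are proportional, we rescale a fiber to make them equal. Then $F_1$ and $F_2$ are isometric by \eqref{eqn:fiber}; for circles, the length is fixed by smoothness along $\partial M$. This covers the case $\partial M\neq\emptyset$, since at a boundary point both functions vanish and have normal gradient.

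Otherwise $w_1,w_2>0$, and with $\theta=w_2/w_1$ the field
\[
Y=w_1\nabla w_2-w_2\nabla w_1=w_1^2\nabla\theta
\]
has no zeros. It is a Killing field, because $w_1\Hess w_2=w_2\Hess w_1$. Let $B$ be a component of a level set of $\theta$ and let $u=|Y|$. The flow of $Y$ preserves $u$ and $Y^\perp=\ker d\theta$. So it locally identifies $M$ with $(B\times J,\,g_B+u^2dt^2)$, where $J$ is an interval, $Y=\partial_t$ and $\theta=\theta(t)$. From $\theta'=u^2/w_1^2>0$ we get $w_i=u\,v_i(t)$, with $v_1=(\theta')^{-1/2}$ and $v_2=\theta v_1$. Hence, locally,
\[
E_i=B\times_u\left(J\times_{v_i}F_i\right).
\]
By \eqref{eqn:fiber} for this splitting, $J\times_{v_i}F_i$ is Einstein with constant $u\Delta_Bu+m|\nabla u|^2+\lambda u^2$, which does not depend on $i$. An Einstein warped product over an interval with a fiber of constant curvature has constant curvature. So the spaces $J\times_{v_i}F_i$ are locally isometric, and therefore so are the $E_i$.

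If $M$ is complete, then $B$ is complete and $Y$ has a complete flow. The flow defines a local isometry from the complete manifold $(B\times\Real,\,g_B+u^2dt^2)$ to $M$. This is a covering, and it is injective because $\theta$ determines $t$. The splitting is therefore global with $J=\Real$. The spaces $\Real\times_{v_i}F_i$ are complete and simply connected with the same constant curvature, so they are isometric, and so are $E_1$ and $E_2$.
\end{proof}

\begin{thebibliography}{BGGV}

\bibitem[Be]{Besse} A. L. Besse, \emph{Einstein manifolds}, Springer-Verlag, Berlin, 1987.

\bibitem[Br]{Brinkmann} H. W. Brinkmann, \emph{Einstein spaces which are mapped conformally on each other}, Math. Ann. \textbf{94} (1925), 119--145.

\bibitem[BGGV]{BGGV} M. Brozos-V\'azquez, E. Garc\'ia-R\'io, P. Gilkey and X. Valle-Regueiro, \emph{The affine quasi-Einstein equation for homogeneous surfaces}, arXiv:1707.06304.

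\bibitem[CSW]{CSW} J. Case, Y.-J. Shu and G. Wei, \emph{Rigidity of quasi-Einstein metrics}, Differential Geom. Appl. \textbf{29} (2011), 93--100.

\bibitem[GO]{GO} M. Guti\'errez and B. Olea, \emph{Uniqueness of static decompositions}, arXiv:0910.4933.

\bibitem[HPW1]{HPWclass} C. He, P. Petersen and W. Wylie, \emph{On the classification of warped product Einstein metrics}, Comm. Anal. Geom. \textbf{20} (2012), 271--311.

\bibitem[HPW2]{HPWrigidity} C. He, P. Petersen and W. Wylie, \emph{Warped product rigidity}, arXiv:1110.2455.

\bibitem[HPW3]{HPWuniq} C. He, P. Petersen and W. Wylie, \emph{Uniqueness of warped product Einstein metrics and applications}, J. Geom. Anal. \textbf{25} (2015), 2617--2644.

\bibitem[JW]{JW} J. Jauregui and W. Wylie, \emph{Conformal diffeomorphisms of gradient Ricci solitons and generalized quasi-Einstein manifolds}, arXiv:1209.1118.

\bibitem[KK]{KK} D.-S. Kim and Y.-H. Kim, \emph{Compact Einstein warped product spaces with nonpositive scalar curvature}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2573--2576.

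\bibitem[PW]{PW} P. Petersen and W. Wylie, \emph{Rigidity of homogeneous gradient soliton metrics and related equations}, arXiv:2007.11058.

\end{thebibliography}

\end{document}
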